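\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hE}{\hat{E}}

\begin{document}

\title{Integer Charges and the Terahertz Absorption Law of Disordered Insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coupling of far-infrared photons to atomic vibrations in glasses is commonly fitted by $C(\omega)=A+B\omega^2$, with $A$ attributed to fluctuating partial charges. We derive this law as an exact low-frequency limit for a stable, harmonic, tight-binding insulator with short-range forces and short-range disorder of any strength. The modes are not assumed to be plane waves, and the charges are not decoupled from the structure. We find that $A$ arises only from integer changes of the net charge. It vanishes if local rearrangements conserve charge, however broad the distribution of partial charges. The constant $B$ is set by the variance of the piezoelectric response after non-affine relaxation.
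\end{abstract}

\maketitle

Glasses of very different chemistry absorb far-infrared (FIR) radiation in much the same way \cite{Strom}. The absorption coefficient is usually written as $\alpha(\omega)=C(\omega)g(\omega)$, where $g$ is the vibrational density of states (VDOS) and $C$ measures the coupling of light to the modes. In a perfect crystal, a uniform field cannot excite sound waves of finite wavelength, so the low-frequency behaviour of $C$ is a direct probe of disorder.

Charged defects in a regular lattice are known to give a constant $C$ \cite{Schlomann,Turiansky}. For glasses, Taraskin {\it et al.}\ \cite{Taraskin06} obtained $C\simeq A+B\omega^2$ by treating each mode as a plane wave. They divided the charges into an uncorrelated part, giving $A$, and a locally neutral part, giving $B$. Measured values of $A$ were converted into widths of partial-charge distributions and later compared with the spread of Mulliken charges \cite{Taraskin07}. The recent continuum model of Mori {\it et al.}\ \cite{Mori} reaches the boson-peak region, but takes the charge spectrum as an input, independent of the elastic disorder. Two questions are left open: (i) whether the electrons of an insulator can supply the uncorrelated component at all; (ii) whether the law holds for the true eigenmodes, whose non-affine part is correlated with the charges and enters at the same order as $B$.

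In this Letter, we answer both questions for the class of insulators defined below. We prove that, as $\Omega\to0$,
\begin{equation}
\int_0^\Omega\!\alpha\,d\omega=\int_0^\Omega\!(A+B\omega^2)\,g_{\rm D}\,d\omega+o(\sigma^2\Omega^3+\Omega^5),
\label{main}
\end{equation}
where $g_{\rm D}=\omega^2\sum_s\overline{v_s^{-3}}/6\pi^2n$ is the Debye VDOS and
\begin{equation}
A=\frac{C_0\sigma^2}{\rho},\qquad
B=\frac{C_0}{\rho}\,\frac{\sum_s\overline{\Lambda_sv_s^{-5}}}{\sum_s\overline{v_s^{-3}}}.
\label{AB}
\end{equation}
Here $n$ and $\rho$ are the number and mass densities, $v_s$ are the three sound velocities, the bar is an average over directions, and $C_0=2\pi^2n/c\varepsilon_\infty^{1/2}$. The quantity $\Lambda_s$ is a piezoelectric variance, given by Eq.~(\ref{Lambda}).

The central result concerns $\sigma^2$. A local change of the structure alters the sum of all Born charge tensors by an {\it integer}, $\nu$, and $\sigma^2$ lies between two constant multiples of the probability that $\nu\ne0$. Fractional charge transfer alone therefore gives $A=0$, and the absorption then starts at order $\omega^4$. The remainder in Eq.~(\ref{main}) is uniform over all solids obeying the same bounds, so the crossover for dilute charged centres is also covered.

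The solid is divided into cells $x\in\mathbb Z^3$ of unit volume, carrying independent, identically distributed variables $\xi_x$. The atoms in cell $x$, their masses, their positions relative to $x$ and their couplings are bounded functions, the same for every cell, of the $\xi_y$ with $|y-x|\le R$. Positional, chemical and bonding disorder are thus allowed and may be mutually correlated. Each cell has a fixed number of slots, $i=(x,l)$, of which the first is always occupied. Atomic masses are bounded away from zero. A vacant slot has no mass or charge and is tied to slot 1 by a spring, so that it drops out of the dynamics. The mass matrix is $M$ and the mass of a cell is $m(x)$.

Two assumptions are made for every $\xi$. First, the solid is stable. Let $Du(x)$ be the list of relative displacements $u_{y,l}-u_{x,1}$ with $|y-x|\le R$, where $R\ge1$. The force-constant matrix is $K=D^TaD$, with symmetric cell matrices $a(x)$, and
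\begin{equation}
(u,Ku)\ge\lambda\|Du\|^2
\label{stab}
\end{equation}
for finitely supported $u$ and some $\lambda>0$, however small. Here $(u,v)=\sum u\cdot v$ and $\|\cdot\|$ is the $\ell^2$ norm. The individual $a(x)$ need not be positive, so internal stresses are allowed.

Second, the solid is an insulator, neutral on average, with integer core charges $q_i^{\rm c}$ (in units of $e$). Its electrons obey a tight-binding Hamiltonian $H$ of range $R$, with a fixed gap at the Fermi level. The elements of $H$ depend on nearby atomic positions ${\bf r}_i$ only through their differences, with bounded derivatives. Each slot has a fixed number of orbitals, the unused ones being decoupled and empty.

The starting point is the linear-response formula \cite{Maradudin,Pasquarello} $\alpha\,d\omega=(C_0/n)\,\mu(d\omega)$, averaged over three orthogonal field directions $\hE$, with
\begin{equation}
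\mu(d\omega)=\lim_{V\to\infty}\frac1V\sum_{\rm modes}\Big|\sum_i\frac{f_i\cdot{\bf e}_i}{\sqrt{m_i}}\Big|^2\delta(\omega-\omega_{\rm mode})\,d\omega .
\label{mu}
\end{equation}
Here ${\bf e}_i$ is the eigenvector and $f_{i\beta}=\sum_\alpha\hE_\alpha Z_{i,\alpha\beta}$ is the force exerted through the Born tensor $Z_i$. Equivalently, $\mu$ is the spectral measure of $M^{-1/2}f$ for the dynamical matrix acting on statistically homogeneous (stationary) fields.

Below, $\av{\cdot}$ is the configurational average and $\|F\|_p=\av{|F|^p}^{1/p}$, with fields evaluated in cell $0$. The sign $\lesssim$ hides constants that depend only on the above bounds and on fixed indices such as $p$. We write $F^x$ for $F$ after $\xi_x$ has been redrawn independently, and $F'=F^0$. The symbol $\av{\cdot}_x$ averages over the redrawn variable and over all $\xi_y$ with $y>x$ in lexicographic order. The martingale expansion
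\begin{equation}
F-\av F=\sum_x\av{F-F^x}_x
\label{mart}
\end{equation}
has mutually orthogonal terms.

We begin with the charges. Let $P$ project on the occupied states, let $X$ be the position operator, and let $q_i=q_i^{\rm c}-{\rm tr}P_{ii}$ be the Mulliken charge. Differentiating the dipole moment gives the Born tensor in a form valid for an infinite system \cite{KSV},
\begin{equation}
Z_{i,\alpha\beta}=q_i\delta_{\alpha\beta}-{\rm Tr}\Big\{(1-2P)[X_\alpha,P]\frac{\partial P}{\partial r_{i\beta}}\Big\}.
\label{Z}
\end{equation}
The projector is a contour integral of the resolvent of $H$, whose kernel decays exponentially because of the gap \cite{Combes}. By the resolvent identity, $Z_i$ is therefore {\it quasi-local}: it is bounded, and changes by $O(e^{-\kappa r})$ when the $\xi_y$ further away than $r$ are altered arbitrarily. The value of $\kappa>0$ may change from line to line.

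Let $T_{ix}$ be the contribution of cell $x$ to the trace in Eq.~(\ref{Z}). The same estimates give $|T_{ix}|\lesssim e^{-\kappa|i-x|}$ and $|T_{ix}-T'_{ix}|\lesssim e^{-\kappa(|i-x|+|x|)}$. A rigid translation leaves $H$ unchanged, so $\sum_iT_{ix}=0$. Together with mean neutrality, this gives $\sum_l\av{Z_{0,l}}=0$. Also, $\sum_{i,x}(T_{ix}-T'_{ix})$ converges absolutely and hence vanishes. Consequently,
\begin{equation}
\begin{split}
&\sum_i(Z_i-Z_i')_{\alpha\beta}=\nu\,\delta_{\alpha\beta},\\
&\nu=\sum_i(q_i^{\rm c}-q_i^{{\rm c}\prime})-{\rm Tr}(P-P').
\end{split}
\label{nu}
\end{equation}
The kernel of $P-P'$ is $O(e^{-\kappa(|x|+|y|)})$, so this operator is trace class. The trace of a trace-class difference of two orthogonal projections is an integer \cite{ASS}. Thus $\nu$ is an integer. Being also quasi-local, it depends only on the variables within a fixed distance of the origin.

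Define $Q(0)=\av{\nu}_0$, its translates $Q(x)$, and $\sigma^2=\av{Q^2}$. The $Q(x)$ are martingale differences, so they are uncorrelated. Now apply Eq.~(\ref{mart}) to $f$. The term $\av{f-f^x}_x$ is a set of forces, exponentially localized around $x$, with resultant $Q(x)\hE$. Transfer each of these forces to slot $(x,1)$ along a fixed shortest lattice path. Transfer each $\av{f_i}$ to slot 1 of its own cell, where these mean forces cancel. Every step of a path adds a term of the form $D^T(\cdot)$, and the sums converge exponentially. Hence
\begin{equation}
f=f^{(1)}+D^TJ,\qquad f^{(1)}_{x,l}=Q(x)\hE\,\delta_{l1},
\label{split}
\end{equation}
with a stationary, quasi-local field $J$.

Equation (\ref{split}) is the decomposition postulated in Ref.~\cite{Taraskin06}, now with a definite uncorrelated part. It shows that $\sigma^2$ is the variance per unit volume of the total charge in a large box. It also gives $\nu=\sum_x[Q(x)-Q'(x)]$, a sum with a bounded number of terms. Therefore $\sigma^2\le\av{\nu^2}\lesssim\sigma^2$ and, since $\nu$ is a bounded integer,
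\begin{equation}
{\rm Prob}(\nu\ne0)\lesssim\sigma^2\lesssim{\rm Prob}(\nu\ne0).
\label{quant}
\end{equation}
Integer oxidation numbers are known to play a related role in dc transport \cite{Oxid}. Approximate local neutrality has been seen in simulated silica \cite{Pasquarello}, and the suppression of long-wavelength fluctuations in a divergence is discussed in Ref.~\cite{Zhong}.

We turn to the vibrations, for which three estimates are needed. They follow the strategy of quantitative homogenization \cite{Homog}, which has yielded upper bounds on spectral measures of this type for scalar problems \cite{Spectral}.

Let $\Omega\le1$, $|z-\Omega^2|\le\Omega^2/2$, $G=(K+zM)^{-1}$ and $\cD u=(Du,\Omega u)$. Then $K+zM=\cD^T\tilde a\cD$ with a bounded $\tilde a={\rm diag}(a,zM/\Omega^2)$. By Eq.~(\ref{stab}), the real part of its quadratic form is $\gtrsim\|\cD u\|^2$. This gives the energy estimate
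\begin{equation}
\|\cD G\cD^T\zeta\|\lesssim\|\zeta\| .
\label{energy}
\end{equation}
By using a wide cut-off, the same holds in the norm $\|\cdot\|_2$ for Bloch fields, i.e.\ stationary fields multiplied by $e^{ik\cdot x}$. The kernel of $G$ is symmetric and decays exponentially, and $Gh$ is bounded by a power of $1/\Omega$ for bounded $h$. We write $\delta_y$ for any one-component unit source in cell $y$.

The first estimate holds for every configuration. With $W=(1+|x|)^\delta$ and a small fixed $\delta>0$,
\begin{equation}
\|W\cD w\|\lesssim1\quad\text{for } w=G\delta_0\text{ or }G\cD^T\delta_0 .
\label{weight}
\end{equation}
To see this, test the equation for $w$ with $W^2\bar w$ and put $v=Ww$. Commuting $W$ with $D$ costs $O(\delta)(\|Dv\|+\|v/(1+|x|)\|)^2$. The three-dimensional Hardy inequality, $\|v/(1+|x|)\|\lesssim\|Dv\|$, allows this term to be absorbed for small $\delta$. It also bounds the source term by a multiple of $\|\cD v\|$, and Eq.~(\ref{weight}) follows.

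The second estimate excludes large local fluctuations. Let $u=Gh$, where $h$ is a bounded Bloch field with $h-h^x=D^T\zeta^x$ and $|\zeta^x(y)|\le\beta e^{-\kappa|y-x|}$. Put $N_p=\beta+\|\cD u\|_p<\infty$, and let $\av{\cdot\,|r}$ be the average at fixed $\xi_x$, $|x|\le r$. Then, for every $p<\infty$ and $r\ge1$,
\begin{equation}
\begin{split}
\|\cD u\|_p+\|u-\av u\|_p&\lesssim N_2,\\
\|\cD u-\av{\cD u|r}\|_p&\lesssim r^{-\delta/2}N_2 .
\end{split}
\label{mom}
\end{equation}
It suffices to take $p\ge6/\delta$. We have
\begin{equation}
u-u^x=G\big[D^T\zeta^x-\cD^T(\tilde a-\tilde a^x)\cD u^x\big].
\label{sens}
\end{equation}
Let $F$ be a component of $u(0)$ or $\cD u(0)$, and let $w$ be the corresponding field in Eq.~(\ref{weight}). The symmetry of $G$ gives $|F-F^x|\le V_x\sum_ye^{-\kappa|y-x|}|\cD w(y)|$, with $\|V_x\|_p\lesssim N_p$. Hence
\[
\sum_{|x|>r}|F-F^x|^2\lesssim\sup_{|x|>r}\frac{V_x^2}{W(x)^2}.
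\]
For a function of independent variables, the moment inequality of Ref.~\cite{BBLM} states that $\|F-\av F\|_p\lesssim\|(\sum_x|F-F^x|^2)^{1/2}\|_p$. Apply it to the variables with $|x|>r$, and bound the $p$th power of the supremum by a sum. This yields
\[
\|F-\av{F|r}\|_p\lesssim r^{3/p-\delta}N_p\le r^{-\delta/2}N_p ,
\]
while applying it to all variables yields $\|F-\av F\|_p\lesssim N_p$.

Next, let $u''$ be the solution with all the variables in $|x|\le r$ redrawn. By Eq.~(\ref{energy}),
\[
|\cD u(0)|^2\lesssim\beta^2r^3+\sum_{|y|\le r+R}|\cD u''(y)|^2 .
\]
Since $u''$ is independent of the original inner variables, $|\av{\cD u|r}|\lesssim r^{3/2}N_2$. Thus $N_p\lesssim r^{3/2}N_2+r^{-\delta/2}N_p$. Fixing a large $r$ gives $N_p\lesssim N_2$, which proves Eq.~(\ref{mom}).

Equation (\ref{mom}) has two consequences. For $h=D^TJ$, we have $N_2\lesssim1$. A weak limit of $u-\av{u_{0,1}}$ as $z=\Omega^2\to0$ is then a stationary field $\phi$, with all moments bounded, such that $K\phi=D^TJ$. This is the static displacement induced by the field. For any $3\times3$ matrix $\eta$, the choice $h=-K(\eta x)$ similarly gives the non-affine field $\chi^\eta$. The relaxed deformation $U^\eta=\eta x+\chi^\eta$ satisfies $KU^\eta=0$, and $DU^\eta$ inherits both bounds in Eq.~(\ref{mom}). The acoustic matrix $\Phi(k)$ is defined by
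\[
e'\cdot\Phi(k)e=\av{DU^{e'\otimes k}\cdot a\,DU^{e\otimes k}} .
\]
Its eigenvectors and eigenvalues are $e_s$ and $\rho v_s^2k^2$. Applying Eq.~(\ref{stab}) to the Bloch field $\Psi_e=e^{ik\cdot x}(e+i\chi^{e\otimes k})$ with $k\to0$ shows that $v_s\gtrsim1$.

For the other consequence, let $h$ be a unit plane wave on one slot, so that $\beta=0$. Any Bloch field obeys $|\av v|\lesssim\|\cD v\|_2/(|k|+\Omega)$. Hence $N_2\lesssim(|k|+\Omega)^{-1}$ and $|\av u|\lesssim(|k|+\Omega)^{-2}$. As functions of $k$, $u(0)$ and $\cD u(0)$ are the Fourier transforms of $G\delta_0$ and $G\cD^T\delta_0$. Parseval's identity and Minkowski's inequality then give, in all moments,
\begin{equation}
\begin{split}
&\|G\cD^T\delta_0\|\lesssim1,\qquad\|(G-\av G)\delta_0\|\lesssim1,\\
&\|G\delta_0\|\lesssim\Omega^{-1/2}.
\end{split}
\label{green}
\end{equation}

The third estimate replaces the plane-wave assumption. Let $\gamma=\delta/40$, $|k|\le k_c=\Omega^{1-\gamma}$ and $\Gamma=[\Phi(k)+z\rho]^{-1}$. For the force $h_k=e^{ik\cdot x}e$ on slot 1, with $|e|=1$, we claim that
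\begin{equation}
\|\cD(Gh_k-\Psi_{\Gamma e})\|_2\lesssim\Omega^{3\gamma-1}.
\label{wave}
\end{equation}
Take a Bloch field $v=e^{ik\cdot x}\psi$ with $\|\cD v\|_2=1$, so that $\|\psi\|_2\lesssim1/\Omega$ and $\|D\psi\|_2\lesssim k_c/\Omega$. Expanding the phases gives, in cell $0$,
\[
\begin{split}
D\Psi_e&=iDU^{e\otimes k}+O(k_c^2),\\
Dv&=D\psi+i\psi_{0,1}\,D(k\cdot x)+O(k_c^2/\Omega).
\end{split}
\]
The average of $D\bar\psi\cdot aDU$ vanishes because $KU=0$. The mass term equals $z\av{m\bar\psi_{0,1}}\cdot e+O(\Omega k_c)$. Therefore
\[
\av{\cD\bar v\cdot\tilde a\cD\Psi_e}=\av{\bar\psi_{0,1}\cdot t}+O(k_c^3/\Omega).
\]
Here $t=O(k_c^2)$ is a stationary vector, linear in $aDU$ and $m$, with $\av t=\Gamma^{-1}e$.

Replace $\psi_{0,1}$ by its mean over a box of side $L$, at a cost $O(Lk_c^3/\Omega)$, and use stationarity to move this mean onto $t$. By Eq.~(\ref{mom}), $t$ lies within $O(k_c^2r^{-\delta/2})$ of a field whose values are independent at separations beyond $2(r+R)$. Its box mean thus differs from $\av t$ by $O(k_c^2[r^{-\delta/2}+(r/L)^{3/2}])$. With $L=\Omega^{-1/2}$ and $r=\Omega^{-1/4}$, we obtain
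\[
\av{\cD\bar v\cdot\tilde a\cD\Psi_e}=\av{\bar\psi_{0,1}}\cdot\Gamma^{-1}e+O(\Omega^{1+3\gamma}).
\]
Substituting $\Gamma e=O(\Omega^{-2})$ for $e$, and taking $v$ proportional to $Gh_k-\Psi_{\Gamma e}$, proves Eq.~(\ref{wave}).

To select low frequencies, we use $G_j=(\Omega^2GM)^{j-1}G$, evaluated at $z=\Omega^2$, with $j\ge3$. By Cauchy's formula, $G_j$ is the mean of $G(z)$ over the circle $|z-\Omega^2|=\Omega^2/2$, with the bounded weight $[\Omega^2/(\Omega^2-z)]^{j-1}$. This mean removes any $z$-independent term. It also carries Eqs.~(\ref{green}) and (\ref{wave}) over to $G_j$, with $\Gamma$ replaced by $\Gamma_j=(\rho\Omega^2)^{j-1}(\Phi+\rho\Omega^2)^{-j}$.

Short wavelengths contribute little. The Hilbert--Schmidt norm per cell of $G$ is $O(\Omega^{-1/2})$, by Eq.~(\ref{green}). The operator norms of $DG$ and $\Omega^2MG$ are $O(1/\Omega)$ and $O(1)$. Multiplying these bounds gives $\|DG_j\delta_0\|\lesssim\Omega^{1/2}$ and $\|DG_jD^T\delta_0\|\lesssim\Omega^{3/2}$ in root mean square. The part of a field with $|k|>k_c$ is at most $O(1/k_c)$ times its gradient. For $|k|\le k_c$, we use Eq.~(\ref{wave}) and the symmetry of $G_j$. Denoting by a hat the Fourier transform on slot 1, we find
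\begin{equation}
\begin{split}
\widehat{G_j\delta_y}&\simeq\Gamma_j\quad(\text{source on slot 1}),\\
e\cdot\widehat{G_jD^T\delta_y}&\simeq-i\,DU^{\Gamma_je\otimes k}(y),
\end{split}
\label{prof}
\end{equation}
where the right-hand sides are cut off at $k_c$. The root-mean-square $\ell^2$ errors are $O(\Omega^{\gamma-1/2})$ and $O(\Omega^{\gamma+1/2})$, respectively. Each is multiplied by $1+|y|$, because the phase $e^{-ik\cdot y}$ has been dropped.

The charges and the vibrations can now be combined. Let $u=Gf$. Since $Q$ has the flat spectrum $\sigma^2$ and $\int d^3k/k^2$ converges over the Brillouin zone, $\|\cD Gf^{(1)}\|_2\lesssim\sigma$. Also, $GD^TJ-\phi=-zGM\phi$. Hence
\begin{equation}
\|\cD(u-\phi)\|_2\lesssim\sigma+\Omega .
\label{rem}
\end{equation}
As in Eq.~(\ref{sens}), redrawing $\xi_0$ gives
\begin{equation}
\begin{split}
u-u'={}&G(f^{(1)}-f^{(1)\prime})+GD^T\Theta\\
&-G\cD^T(\tilde a-\tilde a')(Du'-D\phi',\,\Omega u'),
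\end{split}
\label{diff}
\end{equation}
where $\Theta=J-J'-(a-a')D\phi'$ is independent of $z$ and satisfies $\|\Theta(y)\|_p\lesssim e^{-\kappa|y|}$.

Correlations between the factors in Eq.~(\ref{diff}) are handled as follows. Suppose that $Y_1$ has all moments $O(1)$, that $\|Y_2\|_2\lesssim s$ with $s\ge\Omega$, and that all moments of $Y_2$ are bounded by a fixed power of $1/\Omega$. H\"older's inequality and interpolation then give $\|Y_1Y_2\|_2\lesssim s\,\Omega^{-\theta}$ for any $\theta>0$.

Put $S=(\sigma+\Omega)\Omega^{-1/2}$. By this rule and Eqs.~(\ref{green}) and (\ref{rem}), the last term in Eq.~(\ref{diff}) is $o(S)$. So is the error made in replacing $G$ by $\av G$ in the first term. Now take the mean over the circle and insert Eq.~(\ref{prof}), using the same rule for the term containing $\Theta$. For $u_j=G_jf$ and $w=u_j-u_j'$, we obtain
\begin{equation}
\hat w(k)=\Gamma_j(k)\,[\nu\hE-i{\bf b}(k)]\,\mathbf 1_{|k|\le k_c},
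\label{w}
\end{equation}
with a root-mean-square $\ell^2$ error $o(S)$. The real vector ${\bf b}(k)$ is defined by $e\cdot{\bf b}(k)=b(e\otimes k)$, where $b(\eta)=(DU^\eta,\Theta)$. We set
\begin{equation}
\Lambda_s(\hat k)=\sum_{\hE}\big\langle\,\av{b(e_s\otimes\hat k)}_0^{\,2}\,\big\rangle .
\label{Lambda}
\end{equation}

In a periodic box, $b(\eta)$ is exactly the change, on redrawing one cell, of $(J,DU^\eta)$. The latter is the dipole moment produced by the deformation $\eta$ after the atoms have relaxed. In view of Eq.~(\ref{mart}), $\Lambda_s$ is thus the variance per unit volume of the relaxed piezoelectric moment. Analogous covariances govern fluctuations in static homogenization \cite{DGO}, and fluctuating elasto-optic constants play a similar part in Raman scattering \cite{Martin}.

By Eq.~(\ref{mart}) and stationarity, the variance of $u_j$ on slot $(0,1)$ equals $\av{\|\av w_0\|^2}$, with $w$ restricted to slot 1. The two terms in Eq.~(\ref{w}) do not interfere, since one is real and the other imaginary. The variance is therefore
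\begin{equation}
\int\!\frac{d^3k}{(2\pi)^3}\Big[\sigma^2|\Gamma_j\hE|^2+\big\langle|\Gamma_j\av{{\bf b}}_0|^2\big\rangle\Big]+o(S^2),
\label{var}
\end{equation}
where removing the cut-off has also cost $o(S^2)$.

It remains to restore the masses. By Eq.~(\ref{rem}), $\|Du_j\|_2=o(S)$, so all slots of a cell move together to this accuracy. By Eq.~(\ref{w}), the value of $w$ in any single cell is $O(k_c^{3/2}S)+o(S)=o(S)$. Redrawing the finitely many variables that determine $m(0)$ therefore changes $u_j(0)$ by $o(S)$ and makes it independent of $m(0)$. Averaging the equation $(K+zM)u=f$ over a cell gives $\av{\sum_lm_{0,l}u_{0,l}}=0$, and hence $\av{u_j}=o(S)$. It follows that $\av{\sum_lm_{0,l}|u_{j;0,l}|^2}$ is $\rho$ times Eq.~(\ref{var}), up to $o(S^2)$.

By Eq.~(\ref{mu}), the same quantity equals $\int\Omega^{4j-4}(\omega^2+\Omega^2)^{-2j}\mu(d\omega)$. Averaging over $\hE$, we conclude that, for every $j\ge3$,
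\begin{equation}
\int_0^\infty\frac{\alpha-(A+B\omega^2)g_{\rm D}}{(1+\omega^2/\Omega^2)^{2j}}\,d\omega=o(\sigma^2\Omega^3+\Omega^5).
\label{moments}
\end{equation}
With $\tau=(1+\omega^2/\Omega^2)^{-2}\in[0,1]$, this compares all moments of two positive measures, $\tau^3\alpha\,d\omega$ and $\tau^3(A+B\omega^2)g_{\rm D}\,d\omega$. Both have total mass $O(\sigma^2\Omega^3+\Omega^5)$. By the Weierstrass theorem, the comparison extends to continuous functions of $\tau$. Enclosing $\tau^{-3}\mathbf 1_{\tau\ge1/4}$ between two such functions gives Eq.~(\ref{main}).

The vibrational argument used only Eq.~(\ref{split}), with $Q$ of finite range. It therefore also applies to $f_i=\pm\sqrt{m_i}\hE$ with independent signs, for which $\sigma^2=\rho$ and the averaged $\mu$ is $ng\,d\omega$. Thus $g$ obeys the Debye law in the same integrated sense, and may replace $g_{\rm D}$ in Eq.~(\ref{main}).

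The range of validity of Eq.~(\ref{main}) is limited in several ways. It is an asymptotic statement about the absorption integrated over frequency, and we have not shown that it extends up to the boson peak. For fixed $A>0$, the term $B\omega^2$ eventually falls below the remainder, so $B$ is determined only when $A$ is zero or small. Equation (\ref{stab}) excludes the arbitrarily soft quasi-localized modes of quenched glasses \cite{Lerner}, which can add to the $\omega^4$ absorption. Anharmonicity, electronic states in the gap and long-range Coulomb forces are also omitted.

Two exactly tractable examples show how Eq.~(\ref{AB}) differs from the earlier interpretation. For $A$, take a bipartite tight-binding network with fixed core charges, site energies $\pm\Delta$ and arbitrary bounded random hopping. The Mulliken charges fluctuate from site to site, but $H^2\ge\Delta^2$. The gap stays open along the straight path from $H$ to $H'$, so the integer ${\rm Tr}(P-P')$ is zero by continuity. Hence $A=0$ exactly. The width of the Mulliken-charge distribution is therefore not a measure of $A$.

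For $B$, take unit masses on a cubic lattice, with independent isotropic springs $a_{ij}$. Let the rigid-ion charges be $q_i=\sum_ja_{ij}(\epsilon_i-\epsilon_j)$, where the $\epsilon_i$ are independent signs. These are locally neutral bond transfers of the kind considered in Ref.~\cite{Taraskin06}. Their structure factor is $2k^2\,{\rm Var}(a_{ij})+O(k^4)$, so the plane-wave estimate gives $B>0$. However, every true mode obeys $\sum_iq_i{\bf e}_i=\omega^2\sum_i\epsilon_i{\bf e}_i$, and thus $C=C_0\omega^4$ exactly. Equation (\ref{Lambda}) agrees: here $\phi=\epsilon\hE$ and $b=(DU,aD(\phi-\phi'))=0$. Non-affine relaxation cancels the whole of the plane-wave value.

These results bear on the widths $0.06\,e$ for g-SiO$_2$ and $0.12\,e$ for g-As$_2$S$_3$ extracted in Ref.~\cite{Taraskin06}. If the observed plateaus were the true low-frequency limit of a solid of the present class, they would correspond to about $0.4$ and $1.4$ independent, singly charged centres per hundred atoms. Such concentrations seem implausible for pure glasses, which suggests that the plateaus are finite-frequency or anharmonic features. The constant charge term fitted for glycerol is consistent with zero \cite{Mori}, as Eq.~(\ref{quant}) predicts for neutral molecules.

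In conclusion, the law $C=A+B\omega^2$ holds, in the sense of Eq.~(\ref{main}), for stable insulators with short-range disorder of any strength. The constant term counts integer-charged centres and is absent when local rearrangements conserve charge. The quadratic term measures fluctuations of the relaxed piezoelectric response. Both constants are static quantities, which can be evaluated without computing any vibrational modes.

\end{document}
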